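\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\vp}{\varphi}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ett}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Acrys}{A_{\crys}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\OB}{\mO\B}
\newcommand{\Yb}{Y_{\overline K}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\per}{\mathrm{per}}
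\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\htimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\simra}{\xrightarrow{\sim}}
\newcommand{\pd}[1]{\{\langle #1\rangle\}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The $C_{\mathrm{st}}$ conjecture with coefficients]{The $C_{\mathrm{st}}$ conjecture with coefficients\\ via the de Rham comparison}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the semistable comparison theorem for semistable local systems on proper semistable formal schemes. Evaluating the associated $F$-isocrystal on crystalline period rings gives an equivariant map from log crystalline to \'etale cohomology. Over $B_{\dR}$ this map is Scholze's comparison isomorphism, and a dimension count finishes the proof. The necessary Hyodo--Kato theory with coefficients is proved directly, using complexes of Banach spaces. No prismatic, $\Ainf$- or syntomic cohomology is used, and no duality.
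\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This article proves the $C_{\st}$ conjecture with coefficients in two steps.
\begin{enumerate}
\item[(a)] We construct an equivariant map from log crystalline cohomology to \'etale cohomology tensored with $B_{\st}$.
\item[(b)] We identify this map, over $B_{\dR}$, with the de Rham comparison isomorphism. Counting dimensions then shows that it is an isomorphism over $B_{\st}$.
\end{enumerate}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ whose residue field $k$ is perfect. Put $W=W(k)$, $K_0=W[1/p]$ and $G_K=\mathrm{Gal}(\overline K/K)$, and fix a uniformizer $\pi$.

\begin{theorem}[Semistable comparison theorem]\label{main}
Suppose that $\fY$ is a proper semistable formal $\mO_K$-scheme, with generic fiber $Y$ and log special fiber $\fY_k$. Suppose that $\LL$ is a semistable $\Z_p$-local system on $Y$, associated with the $F$-isocrystal $\mE$ on $\fY_k$. For every $i$ there is a natural isomorphism
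\[
C_{\st}\colon H^i_{\ett}(\Yb,\LL)\otimes_{\Z_p}B_{\st}\simra H^i_{\mathrm{logcrys}}(\fY_k/W,\mE)\otimes_{K_0}B_{\st}
\]
which respects $G_K$, $\vp$, $N$ and, after extension to $B_{\dR}$, the filtrations.
\end{theorem}

Here $W$ has the log structure $1\mapsto0$. The filtration on the right comes from $H^i_{\dR}(Y,D_{\dR}(\LL))$ through the Hyodo--Kato isomorphism. We first place the theorem and its proof among earlier work.
\begin{enumerate}
\item For constant coefficients the theorem is due to Tsuji \cite{Tsu} in the algebraic case; for formal schemes see \cite{CN,CK}. Faltings \cite{Fal} allowed coefficients in the algebraic case. Andreatta--Iovita \cite{AI} allowed them for formal schemes that lift to $W[\![u]\!]$.
\item Theorem~\ref{main} is \cite[Theorem 1.1]{DDY}. Diao--Duan--Yao prove it by developing log $\Ainf$-cohomology with coefficients in derived relative Breuil--Kisin--Fargues modules, and by using the prismatic classification of semistable local systems \cite{DLMS}. They attribute the first proof in this generality to Du--Moon--Shimizu \cite{DMS}, who use log prismatic cohomology and a comparison theorem of Tian. They also report an announcement by Inoue and Koshikawa.
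\item The period map used below is Faltings's, who showed that it is bijective by Poincar\'e duality. Andreatta--Iovita and Tan--Tong \cite{TT} instead compute the cohomology of crystalline period sheaves with connection.
\item The work closest in spirit is Yao's \cite{Yao}, on good reduction and constant coefficients. He observed that a map out of crystalline cohomology already supplies enough Galois invariants. His map lands in $\Ainf$-cohomology, and he uses the de Rham specialization of that theory. Also, Guo--Yang \cite{GY} combine the de Rham comparison with a Hyodo--Kato isomorphism to identify the isocrystal of a direct image already known to be semistable.
\end{enumerate}

Our point is that the de Rham comparison can be applied directly to Faltings's map, so that no intermediate cohomology theory is needed. The substantial inputs are Scholze's primitive and de Rham comparison theorems \cite{Sch}. These concern only the generic fiber and say nothing about $\vp$, $N$ or semistability. Both are also inputs to \cite{DDY}, where the second enters, through \cite{GR}, in the treatment of filtrations.

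\subsection{The Hyodo--Kato isomorphism with coefficients}
Write $D=H^i_{\mathrm{logcrys}}(\fY_k/W,\mE)$, and let $S$ be the $p$-completed PD envelope of $W[u]\to\mO_K/p$. Theorem~\ref{HK} provides a Frobenius-equivariant lifting $s$ of $D$ to log crystalline cohomology over $S$. Its value at $u=\pi$ is an isomorphism $\rho\colon D\otimes_{K_0}K\simra H^i_{\dR}(Y,D_{\dR}(\LL))$.

The mechanism is Dwork's contraction argument, as in \cite{HK} and \cite[\S\S1.13--1.16]{Bei}; for versions with coefficients see also \cite{Yam,ABSV}. We run it on a single complex of Banach spaces. In this form it needs no lattice in $\mE$ and no finiteness theorem for crystalline cohomology.

\subsection{Proof of the semistable comparison theorem}
Write $V=H^i_{\ett}(\Yb,\LL)[1/p]$. Specializing $s$ at $u=[\pi^\flat]$ and applying the period map gives $\gamma\colon D\to V\otimes B_{\crys}$. Changing the value of $u$ by a factor $\lambda$ changes this map by $\exp(N\log\lambda)$. Hence
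\[
c=\gamma\circ\exp\big(-N\log([\pi^\flat]/\pi)\big)\colon D\longrightarrow V\otimes B_{\st}
\]
is ``the value at $u=\pi$''. This has two consequences. First, $c$ takes values in the $G_K$-invariants. Second, $c$ is the composite of $\rho$ with the de Rham comparison map. So $D$ injects into $D_{\st}(V)$ and has the same dimension as $V$, and the theorem follows.

\begin{remark}
We prove only Theorem~\ref{main}. The integral results of \cite{DDY}, and the formulations there in terms of complexes of sheaves on the formal model, are not addressed.
\end{remark}

\subsection*{Outline of the article}
\begin{itemize}
\item \S\ref{sec:prelim} recalls the definitions and states the results that we quote.
\item \S\ref{sec:HK} proves the Hyodo--Kato isomorphism with coefficients.
\item \S\ref{sec:period} constructs the period map and compares it with the de Rham comparison map.
\item \S\ref{sec:proof} deduces Theorem~\ref{main}.
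\end{itemize}

\subsection*{Notation and convention}
\begin{itemize}
\item $\sigma$ is the Frobenius of $W$, $e=[K:K_0]$, and $C$ is the completion of $\overline K$. We fix a compatible system $\pi^\flat$ of $p$-power roots of $\pi$. As usual $t=\log[\epsilon]$, and $\xi$ generates $\ker(\theta\colon\Ainf\to\mO_C)$.
\item $B_{\st}=B_{\crys}[\ell]\subset B_{\dR}$, where $\ell=\log([\pi^\flat]/\pi)$, $\vp(\ell)=p\ell$ and $N=-d/d\ell$.
\item $A\pd{z}$ is the $p$-completed divided power polynomial algebra over $A$ in the variables $z$.
\item All linear or semilinear maps between Banach spaces are continuous.
\end{itemize}

\section{Semistable local systems}\label{sec:prelim}

\noindent This section contains only recollections. Fix $\fY$ as in Theorem~\ref{main} and put $\fY_1=\fY\otimes\mathbb F_p$. An affine \'etale $\fY$-scheme $U=\Spf R$ is \emph{small} if it comes with an \'etale map to
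\[
\Spf\ \mO_K\langle X_0,\dots,X_m,X_{m+1}^{\pm1},\dots,X_d^{\pm1}\rangle/(X_0\cdots X_m-\pi).
\]
Small affines cover $\fY$, and $X_0,\dots,X_m$ generate the log structure.

\subsection{Log crystalline cohomology}
A \emph{thickening} $T$ is an affine $p$-adic formal scheme with a fine log structure and a closed PD ideal containing $p$, compatible with the divided powers of $p$. Let $\overline T$ be the exact closed log subscheme defined by this ideal. A thickening \emph{over} a log $\mathbb F_p$-scheme $Z$ is one equipped with a map $\overline T\to Z$. Composing this map with the absolute Frobenius of $Z$ gives another thickening $T^F$ over $Z$. We use the strict \'etale topology, and we often denote a thickening by its ring.

\begin{definition}
An \emph{$F$-isocrystal} $\mE$ on $Z$ assigns to each thickening $T$ over $Z$ a finite projective $\mO(T)[1/p]$-module $\mE(T)$, compatibly with base change, together with natural isomorphisms $\mE(T^F)\cong\mE(T)$.
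\end{definition}

The locally finite free $F$-isocrystals of \cite{DDY,DLMS} give such objects. If $p^n\ge e$, the $n$-th power of Frobenius on $\fY_1$ factors through $\fY_k$. Pulling back along this factorization extends an $F$-isocrystal on $\fY_k$ to $\fY_1$. From now on $\mE$ denotes this extension.

A \emph{base} is a thickening $B$ over the log scheme $\Spec\mO_K/p$. Maps of bases are written in the direction of rings. Let $(\fY/B)$ be the site of thickenings over $\fY_1$ with a compatible map to $\Spf B$. Put
\[
R\Gamma(B)=R\Gamma((\fY/B),\mE),\qquad H^i(B)=H^i(R\Gamma(B)).
\]
This is the log crystalline cohomology of $\fY_1\times_{\mO_K/p}\overline B$ over $B$. A map of bases $a\colon B\to B'$ induces a map $H^i(B)\to H^i(B')$, again denoted by $a$. The functor $T\mapsto T^F$ induces a $B$-linear map $\Phi\colon R\Gamma(B^F)\to R\Gamma(B)$. If $B$ has a Frobenius lift $B\to B^F$, composing the two gives the semilinear operator $\vp$ on $H^i(B)$. We use the following bases.
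\begin{itemize}
\item $S$, with log structure $1\mapsto u$, reduction $u\mapsto\pi$, and $\vp(u)=u^p$. It has the topological $W$-basis $u^j/\lfloor j/e\rfloor!$, $j\ge0$. A map of bases $S\to B$ is the same as a section of the log structure of $B$ lifting $\pi$.
\item $W$ and $\mO_K$, with PD ideal $(p)$ and log structures $1\mapsto0$ and $1\mapsto\pi$. They receive maps $\ev_0$ and $\ev_\pi$ from $S$.
\item $\Acrys$, with log structure $1\mapsto[\pi^\flat]$. The group $G_K$ acts on this base.
\item $W'=W\pd{v-1}$ and $S'=S\htimes_WW'$, with $\vp(v)=v^p$. There are two maps $p_0,p_1\colon S\to S'$, given by $u\mapsto u$ and $u\mapsto vu$. The same formulas on log structures give $p_0,p_1\colon W\to W'$.
\end{itemize}

Suppose that $B$ receives a map from $S$. A small $U$ then has a lift $U_B=\Spf R_B$ that is \'etale over $B\langle X\rangle/(X_0\cdots X_m-u)$, where $X$ abbreviates the variables above. Let $T$ be an object of $(U/B)$, and choose lifts $\widetilde X_1,\dots,\widetilde X_d$ of $X_1,\dots,X_d$ to its log structure. The product in $(U/B)$ is given by
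\begin{equation}\label{product}
\mO(T\times U_B)=\mO(T)\pd{z_1,\dots,z_d},\qquad 1+z_j=X_j/\widetilde X_j .
\end{equation}
We recall the two usual ways to compute cohomology; see \cite[\S6]{Kat}, \cite[\S\S1.6--1.8]{Bei} and \cite[\S\S6--7]{BO}. They follow formally from \eqref{product} and acyclicity on affine thickenings, so they are unaffected by inverting $p$.

\smallskip\noindent\textbf{(A) The \v Cech--Alexander complex.}
Choose a cover $U\to\fY$ by a finite disjoint union of small affines. Let $Q^n$ be the ring of the $(n+1)$-fold product of $U_S$ in $(\fY/S)$, and put $M=\mE(Q^\bullet)$. Then
\[
R\Gamma(B)\cong M\htimes_SB .
\]
The Frobenius lift $X_j\mapsto X_j^p$ induces $\vp$ on $M$, and its linearization computes $\Phi$. If $\mE$ is the isogeny class of a crystal, then $M\htimes_SW$ is the usual \v Cech--Alexander complex with $p$ inverted. In particular $H^i(W)$ is the group $H^i_{\mathrm{logcrys}}(\fY_k/W,\mE)$ of Theorem~\ref{main}.

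By \eqref{product}, $Q^n$ is $p$-torsion free, and $Q^n/p$ is the base change of a flat, hence free, module over the Artinian ring $k[u]/(u^{ep})$. So $Q^n$ is topologically free over $S$. Consequently \emph{each $M^n$ is a direct summand of $\mH\htimes_WS$ for some $K_0$-Banach space $\mH$}.

\smallskip\noindent\textbf{(B) The de Rham complex.}
Let $\fX=U_B$ for a small $U$, or let $\fX=\fY$ and $B=\mO_K$. The restriction $\mE_\fX$ has an integrable log connection. Let $\mK^\bullet(T)=\mE(T\times\fX)\otimes\Omega^\bullet_{\fX/B}$ be the linearization of its log de Rham complex, and let $w$ be the projection from the crystalline topos to $\fX_{\ett}$. The two projections of $T\times\fX$ give maps
\begin{equation}\label{lin}
\mE\longrightarrow\mK^\bullet\longleftarrow w^{-1}(\mE_\fX\otimes\Omega^\bullet_{\fX/B}).
\end{equation}
The first is a quasi-isomorphism. The second identifies $R\Gamma(\fX,\mE_\fX\otimes\Omega^\bullet_{\fX/B})$ with the cohomology of $\mK^\bullet$. This is the comparison of crystalline with de Rham cohomology, and it is functorial in the lift. In particular, if $E$ is the vector bundle with connection on $Y$ defined by $\mE_\fY$, then
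\[
H^i(\mO_K)=H^i_{\dR}(Y,E).
\]
This space is finite-dimensional because $Y$ is proper.

\subsection{Association}
We regard $\Yb$ as an object of $Y_{\proet}$. Consider the affinoid perfectoid $P\in Y_{\proet}$ which admit maps to $\Yb$ and to the generic fiber of a small $U$, and on which the $X_j$ have compatible $p$-power roots $X_j^\flat$. They form a basis $\mP$. Write $\mO_P^+=\widehat\mO_Y^+(P)$, and let $\Acrys(P)$ be Fontaine's PD thickening of $\mO_P^+/p$.

Give $\Acrys(P)$ the log structure generated by the $[X_j^\flat]$. A change of choices multiplies these generators by Teichm\"uller units. So $\Acrys(P)$ is a thickening over $\fY_1$ with a Frobenius lift, functorially in $P$. The sheaves $\B_{\crys}$ and $\B_{\crys}(\mE)$ are those associated with $P\mapsto\Acrys(P)[1/t]$ and $P\mapsto\mE(\Acrys(P))[1/t]$.

\begin{definition}[{\cite[Definition 3.39]{DLMS}, \cite[Definition 4.4]{GY}}]
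The local system $\LL$ is \emph{associated} with $\mE$ if we are given a Frobenius-equivariant isomorphism on $Y_{\proet}$
\[
\alpha\colon\B_{\crys}(\mE)\simra\LL\otimes\B_{\crys}.
\]
It is \emph{semistable} if it is associated with some $F$-isocrystal.
\end{definition}

\subsection{Results from $p$-adic Hodge theory}
In the following statements $Y$ can be any proper smooth rigid space over $K$, and $\LL$ any $\Z_p$-local system. Put $V=H^i_{\ett}(\Yb,\LL)[1/p]$.

\begin{theorem}[Primitive comparison, {\cite[Lemma 4.10, Theorem 5.1]{Sch}}]\label{prim}
The complex $R\Gamma(\Yb,\LL)$ is perfect over $\Z_p$. For $P$ affinoid perfectoid over $\Yb$, the maps
\[
\mO_P^+/p\to R\Gamma(P,\mO_Y^+/p),\qquad
R\Gamma(\Yb,\LL/p)\otimes\mO_C/p\to R\Gamma(\Yb,\LL\otimes\mO_Y^+/p)
\]
are almost quasi-isomorphisms.
\end{theorem}

The de Rham complex of $\OB_{\dR}$ resolves $\B_{\dR}$. For $P\in\mP$ one has
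\begin{equation}\label{OB}
\OB_{\dR}^+(P)=\B_{\dR}^+(P)[\![z_1,\dots,z_d]\!],\qquad 1+z_j=X_j/[X_j^\flat];
\end{equation}
see \cite[Proposition 6.10, Corollary 6.13]{Sch}.

\begin{theorem}[De Rham comparison]\label{dR}
Let $E$ be a vector bundle with integrable connection on $Y$, and let $\beta\colon E\otimes\OB_{\dR}\simra\LL\otimes\OB_{\dR}$ be a horizontal isomorphism.
\begin{enumerate}
\item The map $\beta$ identifies $E$ with $D_{\dR}(\LL)$. The resulting filtration on $E$ is by subbundles and makes $\beta$ a filtered isomorphism.
\item The natural map $V\otimes B_{\dR}\to H^i(\Yb,\LL\otimes\B_{\dR})$ is bijective, and
\[
c_{\dR}\colon H^i_{\dR}(Y,E)\to H^i(\Yb,E\otimes\Omega_Y^\bullet\otimes\OB_{\dR})\overset{\beta}{\cong}H^i(\Yb,\LL\otimes\B_{\dR})=V\otimes B_{\dR}
\]
extends to a filtered isomorphism $H^i_{\dR}(Y,E)\otimes_KB_{\dR}\simra V\otimes B_{\dR}$.
\end{enumerate}
\end{theorem}

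In (1), the identification follows from \cite[Corollary 6.19]{Sch}. Thus $D_{\dR}(\LL)$ has full rank, and the rest is \cite[Theorem 3.9]{LZ}; see \cite[\S3]{DLLZ} for general $K$. Part (2) is \cite[Theorems 7.11 and 8.4]{Sch}, with the map constructed in their proofs.

\begin{proposition}[{\cite[1.4.2, 5.1.2]{Fon}}]\label{Fontaine}
Let $V$ be a $p$-adic representation of $G_K$ and put $D_{\st}(V)=(V\otimes B_{\st})^{G_K}$. Then $\dim_{K_0}D_{\st}(V)\le\dim_{\Q_p}V$. If equality holds, then $D_{\st}(V)\otimes_{K_0}B_{\st}\to V\otimes B_{\st}$ is bijective.
\end{proposition}

\section{The Hyodo--Kato isomorphism with coefficients}\label{sec:HK}

\noindent In this section $\mE$ is any $F$-isocrystal and $D=H^i(W)$. We prove the following theorem. The monodromy operator $N$ is recalled in \S\ref{ss:mono}.

\begin{theorem}\label{HK}
The $K_0$-vector space $D$ is finite-dimensional and $\vp$ is bijective on it. The operator $N$ is nilpotent and $N\vp=p\vp N$. Moreover:
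\begin{enumerate}
\item The map $\ev_0\colon H^i(S)\to D$ has a unique $K_0$-linear $\vp$-equivariant section $s$.
\item The map $\rho=\ev_\pi\circ s$ induces an isomorphism $D\otimes_{K_0}K\simra H^i_{\dR}(Y,E)$.
\item Let $a,b\colon S\to B$ be maps of bases, and let $\lambda\in B^\times$ be the unit with $b(u)=\lambda\,a(u)$ in the log structure of $B$. Then
\begin{equation}\label{Taylor}
b(s(x))=\sum_{j\ge0}\frac{(\log\lambda)^j}{j!}\,a(s(N^jx))\qquad(x\in D).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Frobenius}
The next proof is the computation behind the Cartier isomorphism; compare \cite[(2.24)]{HK}.

\begin{proposition}\label{Frob}
Let $B$ be $W$ or $\mO_K$ with PD ideal $(p)$, and let $a\colon S\to B$ be a PD homomorphism. Then the linearized Frobenius $\Phi\colon M\htimes_{S,a\vp}B\to M\htimes_{S,a}B$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Make $B$ a base by means of $a$. The map in question is $\Phi\colon R\Gamma(B^F)\to R\Gamma(B)$. By \'etale descent we may replace $\fY$ by a small $U$, and by (B) we may use de Rham complexes.

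Put $R'=R_{B^F}$, $R''=R_B$ and $E'=\mE(R')$. The relative Frobenius $R'\to R''$ is $B$-linear and sends $X_j$ to $X_j^p$. The Frobenius structure of $\mE$ identifies $\mE(R'')$ with $E'\otimes_{R'}R''$. Let $\partial_1,\dots,\partial_d$ be the log derivations dual to $d\log X_1,\dots,d\log X_d$. The two de Rham complexes are the Koszul complexes of the corresponding operators $\nabla_j$, and
\begin{equation}\label{pullback}
\nabla_j(x\otimes r)=p\,\nabla_j(x)\otimes r+x\otimes\partial_jr\qquad(x\in E',\ r\in R'').
\end{equation}

The monomials not divisible by $X_0\cdots X_m$ form a topological basis of $B\langle X\rangle/(X_0\cdots X_m-a(u))$. They are eigenvectors of the $\partial_j$, and taking eigenvalues is a bijection from this basis onto $\Z^d$. The monomials with eigenvalues in $p\Z^d$ are the Frobenius images of the corresponding basis over $B^F$. Relative Frobenius commutes with \'etale base change. So sorting the monomials by their eigenvalues modulo $p$ gives a decomposition of $R'$-modules
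\[
R''=\bigoplus_{\chi\in\{0,\dots,p-1\}^d}R''_\chi,\qquad R''_0=R',\qquad(\partial_j-\chi_j)R''_\chi\subset pR''_\chi .
\]
The de Rham complex of $E'\otimes R''$ decomposes accordingly. The map $\Phi$ lands in the summand $\chi=0$, where it is the map $\Kos(E';\nabla_j)\to\Kos(E';p\nabla_j)$ given by $p^n$ in degree $n$. This is an isomorphism. It remains to show that the other summands are acyclic.

The stratification of $E'$ is a bounded map $E'\to E'\otimes_{R'}R'\pd{z}$. By Taylor's formula its coefficients are the operators $\prod_j\nabla_j(\nabla_j-1)\cdots(\nabla_j-n_j+1)$, and these span $\Z[\nabla_1,\dots,\nabla_d]$. Applying this ring to any bounded open $R'$-submodule of $E'$ therefore gives a bounded open submodule $\Lambda$ stable under all $\nabla_j$.

The image of $\Lambda\otimes R''_\chi$ in the Banach space $E'\otimes R''_\chi$ is bounded and open. By \eqref{pullback}, $\nabla_j$ acts on it as $\chi_j$ modulo $p$. If $\chi_j\ne0$, a geometric series inverts $\nabla_j$, so the Koszul complex is acyclic.
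\end{proof}

\subsection{The Hyodo--Kato section}
Every closed subspace of a $K_0$-Banach space has a closed complement \cite[Proposition 10.5]{Schn}. With the open mapping theorem, this shows that short exact sequences of such spaces split and that acyclic complexes are contractible. Hence quasi-isomorphisms are homotopy equivalences. We write $[-,-]$ for homotopy classes of $K_0$-linear chain maps.

Put $M_0=M\htimes_SW$, $I=\ker(M\to M_0)$, $I'=I\htimes_WW'$ and $J=\ker(S\to W)$. For $j\ge1$, the map $\vp^n$ sends the basis vector $u^j/\lfloor j/e\rfloor!$ to $\lfloor jp^n/e\rfloor!/\lfloor j/e\rfloor!$ times a basis vector. This factor is a product of at least $\lfloor(p^n-1)/e\rfloor$ consecutive integers. Therefore
\begin{equation}\label{contract}
\vp^n(J)\subset p^{m_n}S,\qquad\text{where } m_n=v_p\big(\lfloor(p^n-1)/e\rfloor!\big)\text{ and }m_n/n\to\infty .
\end{equation}

\begin{lemma}\label{Dwork}
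Let $Z$ be a complex of $K_0$-Banach spaces with a $\sigma^{-1}$-semilinear endomorphism $\psi$. Put $\Theta(f)=\vp f\psi$. Then $1-\Theta$ is bijective on $[Z,I[r]]$ and on $[Z,I'[r]]$ for all $r$.
\end{lemma}

\begin{proof}
Since $M^j$ is a summand of $\mH\htimes S$, there is a bounded family $(x_\tau)$ in $M^j$ such that each $x\in I^j$ is a convergent sum $\sum f_\tau x_\tau$ with $f_\tau\in J[1/p]$ and $\|f_\tau\|\le\|x\|$. By \eqref{contract}, the norm of $\vp^n$ on $I^j$ is at most $\kappa_j^{n+1}|p|^{m_n}$ for a constant $\kappa_j$. The same bound holds on $I'^j$. The norm of $\psi^n$ on each term of $Z$ grows at most exponentially. So $\sum_n\Theta^n$ converges on each component of the complexes $\Hom^\bullet(Z,I)$ and $\Hom^\bullet(Z,I')$, and it inverts $1-\Theta$.
\end{proof}

\begin{lemma}\label{section}
The projection $M\to M_0$ has a section $s$, as a map of complexes, such that $\vp s$ is homotopic to $s\vp$.
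\end{lemma}

\begin{proof}
By Proposition~\ref{Frob} for $a=\ev_0$, the Frobenius of $M_0$ has a homotopy inverse $\psi$. The operator $\Theta$ acts on the exact sequence
\[
[M_0,I]\to[M_0,M]\to[M_0,M_0]\to[M_0,I[1]]
\]
and fixes the identity of $M_0$. The image of the identity in the last group is then fixed, so it is zero by Lemma~\ref{Dwork}. Hence the identity lifts to some $s\in[M_0,M]$.

The class $(1-\Theta)s$ comes from $[M_0,I]$, where $1-\Theta$ is surjective. So we can correct $s$ to make it fixed by $\Theta$, which means that $\vp s=s\vp$ up to homotopy. Finally, choose a homotopy between $\ev_0s$ and the identity, and lift it through a termwise splitting of $M\to M_0$. Modifying $s$ by this homotopy makes it an actual section.
\end{proof}

\begin{lemma}\label{iso}
The map $M_0\otimes_{K_0}K\to M\htimes_{S,\ev_\pi}\mO_K$ induced by $s$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
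Put $a_n=\ev_\pi\circ\vp^n$, and let $s_n$ be the specialization of $s$ along $a_n$. The square
\[
\begin{tikzcd}
M_0\otimes_{K_0,\sigma^{n+1}}K\ar[r,"s_{n+1}"]\ar[d,"\vp\otimes1"']&M\htimes_{S,a_{n+1}}\mO_K\ar[d,"\Phi"]\\
M_0\otimes_{K_0,\sigma^n}K\ar[r,"s_n"]&M\htimes_{S,a_n}\mO_K
\end{tikzcd}
\]
commutes up to homotopy. Its vertical maps are quasi-isomorphisms by Proposition~\ref{Frob}. So $H^i(s_0)$ is bijective as soon as $H^i(s_n)$ is bijective for one $n$. It therefore suffices to show, for each $j$, that $s_n$ is bijective in degree $j$ for all large $n$.

Write $M^j\oplus L=\mH\htimes S$, and choose a $K_0$-linear section $s'$ of $L\to L\htimes_SW$. Then $s\oplus s'\colon\mH\to\mH\htimes S$ has the form $1+r$, with $r\colon\mH\to\mH\htimes J$ bounded. By \eqref{contract}, its specialization along $a_n$ differs from the identity by an operator of norm at most $|p|^{m_n}\|r\|$. It is thus bijective for large $n$, and so is its direct summand $s_n$.
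\end{proof}

Passing to cohomology, we obtain a section $s$ as in Theorem~\ref{HK}(1) that satisfies (2). In particular $D$ is finite-dimensional. The bijectivity of $\vp$ on $D$ is Proposition~\ref{Frob}. Uniqueness of $s$ is the first case of the next lemma.

\begin{lemma}\label{unique}
Let $f\colon D\to H^i(S)$ or $f\colon D\to H^i(S')$ be $K_0$-linear and $\vp$-equivariant. If its composite with the map to $H^i(W)$, respectively $H^i(W')$, is zero, then $f=0$.
\end{lemma}

\begin{proof}
The section $s$ splits $0\to I\to M\to M_0\to0$ as a sequence of complexes. So $H^i(I)$ is the kernel of $H^i(S)\to H^i(W)$. Applying $\htimes_WW'$ shows that $H^i(I')$ is the kernel of $H^i(S')\to H^i(W')$. Thus $f$ is an element of $[D,I[i]]$ or $[D,I'[i]]$ with $\vp f\vp^{-1}=f$. It vanishes by Lemma~\ref{Dwork}.
\end{proof}

\subsection{Monodromy}\label{ss:mono}
The complex $M_0$ has finite-dimensional cohomology, so it is homotopy equivalent to the direct sum of its cohomology groups. Hence $p_0$ identifies $H^i(W')$ with $D\otimes_WW'$. The map $p_1\colon D\to H^i(W')$ is then given by a series $\Sigma(v)\in\mathrm{End}(D)[\![v-1]\!]$. The \emph{monodromy operator} $N$ is its coefficient of $v-1$, as in \cite[(3.5)--(3.6)]{HK}.

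\begin{proof}[End of the proof of Theorem~\ref{HK}]
We have $\Sigma(1)=1$. Functoriality over the base $W\pd{v-1,v'-1}$ gives $\Sigma(vv')=\Sigma(v)\Sigma(v')$. Hence $\Sigma(v)=\exp(N\log v)$. Since $p_1$ commutes with $\vp$ and $\vp(\log v)=p\log v$, we get $N\vp=p\vp N$. As $\vp$ is bijective, $N$ is nilpotent.

The pair $(a,b)$ in (3) is obtained from $(p_0,p_1)$ by the map $S'\to B$ that extends $a$ and sends $v$ to $\lambda$. So it suffices to prove \eqref{Taylor} for $B=S'$, $(a,b)=(p_0,p_1)$ and $\lambda=v$. Both sides are then $\vp$-equivariant maps $D\to H^i(S')$; for the right side this uses $N\vp=p\vp N$. They agree in $H^i(W')$ because $\Sigma(v)=\exp(N\log v)$. By Lemma~\ref{unique} they are equal.
\end{proof}

\section{The period map}\label{sec:period}

\noindent We now assume that $\LL$ is associated with $\mE$ by $\alpha$. We construct the period map and compute it over $B_{\dR}$.

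\subsection{The crystalline period map}
The following consequence of Theorem~\ref{prim} goes back to Faltings. The argument is essentially that of Tan--Tong \cite{TT}.

\begin{lemma}\label{primcrys}
The natural map $V\otimes B_{\crys}\to H^i(\Yb,\LL\otimes\B_{\crys})$ is bijective.
\end{lemma}

\begin{proof}
Let $\A_n$ be the sheaf over $\Yb$ associated with $P\mapsto\Acrys(P)/p^n$. Consider the maps
\begin{equation}\label{twomaps}
\Acrys(P)/p^n\to R\Gamma(P,\A_n),\qquad
R\Gamma(\Yb,\LL)\otimes^{\mathrm L}\Acrys/p^n\to R\Gamma(\Yb,\LL\otimes\A_n).
\end{equation}
The ring $\Acrys(P)$ is $p$-torsion free, and
\[
\Acrys(P)/p=(\mO_P^{\flat+}/\xi^p)[\delta_0,\delta_1,\dots]/(\delta_0^p,\delta_1^p,\dots)
\]
by \cite[Proposition 6.1.2]{Bri}. Frobenius identifies $\mO_P^{\flat+}/\xi^p$ with $\mO_P^+/p$. Cohomology on the qcqs objects $P$ and $\Yb$ commutes with direct sums. So for $n=1$ the maps \eqref{twomaps} are direct sums of copies of the maps in Theorem~\ref{prim}.

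Let $\mathfrak a\subset\Acrys$ be the ideal generated by the $[x]$ with $x$ in the maximal ideal of $\mO_C^\flat$. Since $\mathfrak a^2=\mathfrak a$, induction on $n$ shows that $\mathfrak a$ kills the cohomology of both cones. So does $p^n$. Now $[\epsilon]-1$ lies in $\mathfrak a+(p^n)$ and divides $t$, so $t$ kills these groups as well. By the Milnor sequence, $t^2$ kills the cohomology of the derived limits of the cones. Thus both maps become quasi-isomorphisms after taking $R\varprojlim_n$ and inverting $t$.

For the first map, this says that $(R\varprojlim\A_n)[1/t]=\B_{\crys}$. For the second, it then gives the lemma, because $R\Gamma(\Yb,\LL)$ is perfect, $\LL$ is locally free over $\widehat\Z_p$, and $\Yb$ is qcqs.
\end{proof}

\begin{construction}\label{per}
For $P\in\mP$ over $\Yb$, the thickening $\Acrys(P)$ is an object of $(\fY/\Acrys)$. An \'etale cover of it is determined by an \'etale cover of $\mO_P^+/p$, and so is refined by a cover of $P$. Thus $P\mapsto\Acrys(P)$ is a cocontinuous functor and defines a morphism of topoi. The inverse image functor evaluates a sheaf on the $\Acrys(P)$ and sheafifies. Pulling back cohomology classes gives the \emph{period map}
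\[
\per\colon H^i(\Acrys)\to H^i(\Yb,\B_{\crys}(\mE))\overset{\alpha}{\cong}H^i(\Yb,\LL\otimes\B_{\crys})=V\otimes B_{\crys}.
\]
It is $\Acrys$-linear. It commutes with $\vp$ and $G_K$, because $\Acrys(P)$ and its Frobenius are functorial in $P\in\mP$, and because $\alpha$ is $\vp$-equivariant and defined over $Y$.
\end{construction}

\subsection{Compatibility with the de Rham comparison}
To give $u$ the value $\pi$ we enlarge $\Acrys(P)$. Put $y=\pi/[\pi^\flat]-1\in\Fil^1B_{\dR}^+$. Let $A_K(P)$ be the $p$-adic completion of the subring of $\B^+_{\dR}(P)$ generated by the image of $\Acrys(P)$ and all $y^j/j!$. It has the following properties.
\begin{itemize}
\item It does not depend on $\pi^\flat$. Another choice multiplies $1+y$ by an element of $1+\ker(\theta|\Acrys(P))$.
\item It contains $\pi=[\pi^\flat](1+y)$, and the kernel of its map to $\mO_P^+/p$ is a PD ideal. With the log structure pulled back from $\Acrys(P)$, it is therefore an object of $(\fY/\mO_K)$.
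\item It maps to $\B_{\dR}^+(P)$. Indeed, modulo $\Fil^r$ the uncompleted ring lies in $p^{-n}\Ainf(P)/\xi^r$ for some $n$, and the latter is $p$-adically complete.
\end{itemize}
The same definition with $\Acrys$ in place of $\Acrys(P)$ gives a base $A_K$, which receives maps from $\Acrys$ and $\mO_K$.

We have $\mE(A_K(P))=\mE(\Acrys(P))\otimes A_K(P)$, and $\alpha$ maps this to $(\LL\otimes\B_{\dR})(P)$. Repeating Construction~\ref{per} with the functor $P\mapsto A_K(P)$ gives an $A_K$-linear map
\[
\per_K\colon H^i(A_K)\to H^i(\Yb,\LL\otimes\B_{\dR}).
\]
By construction its restriction to $H^i(\Acrys)$ is induced by $\per$. The next result identifies its restriction to $H^i(\mO_K)$; for similar compatibilities see \cite[\S3]{Bei} and \cite[\S10]{GR}.

\begin{proposition}\label{compat}
The association $\alpha$ induces a horizontal isomorphism $\beta\colon E\otimes\OB_{\dR}\simra\LL\otimes\OB_{\dR}$, so that Theorem~\ref{dR} applies. The composite
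\[
H^i_{\dR}(Y,E)=H^i(\mO_K)\longrightarrow H^i(A_K)\xrightarrow{\per_K}V\otimes B_{\dR}
\]
is $c_{\dR}$.
\end{proposition}

\begin{proof}
Let $P\in\mP$ lie over the small affine $\Spf R$, and let $T$ be the object $A_K(P)$ of $(\fY/\mO_K)$. Apply \eqref{product} with $\widetilde X_j=[X_j^\flat]$ and compare with \eqref{OB}. We obtain a horizontal ring map
\[
h\colon\mO(T\times\fY)=A_K(P)\pd{z}\longrightarrow\B_{\dR}^+(P)[\![z]\!]=\OB_{\dR}^+(P).
\]
It commutes with the maps from $R$ to both sides. This holds on the coordinates and modulo $\Fil^1$, and hence in general because $R$ is \'etale over the coordinates.

Among ring maps that are continuous modulo every $\Fil^r$, the map $h$ is determined by its restrictions to $A_K(P)$ and $R$, since these determine the images of the $z_j$. Any two small affines have a common \'etale refinement over which $P$ lies. So $h$ is independent of the choices and functorial in $P\in\mP$.

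The crystal property for the two projections of $T\times\fY$ gives a horizontal isomorphism
\[
E\otimes_R\mO(T\times\fY)\cong\mE(T\times\fY)\cong\mE(\Acrys(P))\otimes\mO(T\times\fY).
\]
Extend scalars along $h$, invert $t$, sheafify and apply $\alpha$. The result is $\beta$.

Let $q$ be the morphism of topoi from $Y_{\proet}/\Yb$ to $(\fY/\mO_K)$ defined by $P\mapsto A_K(P)$. The composite $\nu=wq$ is the usual projection to $\fY_{\ett}$. Pulling back \eqref{lin} and applying $h$ gives a diagram
\[
\begin{tikzcd}
q^{-1}\mE\ar[r]\ar[d]&q^{-1}\mK^\bullet\ar[d,"h"]&\nu^{-1}(\mE_\fY\otimes\Omega^\bullet_{\fY/\mO_K})\ar[l]\ar[d,equal]\\
\LL\otimes\B_{\dR}\ar[r,"\beta^{-1}"]&E\otimes\Omega_Y^\bullet\otimes\OB_{\dR}&\nu^{-1}(\mE_\fY\otimes\Omega^\bullet_{\fY/\mO_K}).\ar[l]
\end{tikzcd}
\]
The left square commutes by the definition of $\beta$. The right square commutes because $h$ is $R$-linear. The two left horizontal maps are quasi-isomorphisms. On cohomology, the top row is the pullback of the identification $H^i_{\dR}(Y,E)=H^i(\mO_K)$, the left vertical map gives $\per_K$, and the bottom row gives $c_{\dR}$.
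\end{proof}

\section{Semistable comparison theorem with coefficients}\label{sec:proof}

\noindent It remains to combine the section $s$ with the period map. Let $\iota\colon S\to\Acrys$ be the map of bases with $\iota(u)=[\pi^\flat]$. It commutes with $\vp$, so
\[
\gamma=\per\circ\iota\circ s\colon D\to V\otimes B_{\crys}
\]
is $\vp$-equivariant. We extend $\gamma$ linearly to $D\otimes_{K_0}B_{\st}$. Since $N$ is nilpotent, we can define
\[
c\colon D\to V\otimes B_{\st},\qquad c(x)=\gamma\big(\exp(-\ell N)\,x\big)=\sum_{j\ge0}\frac{(-\ell)^j}{j!}\,\gamma(N^jx).
\]

\begin{proposition}\label{key}
The map $c$ commutes with $\vp$ and $N$ and takes values in $D_{\st}(V)$. As a map to $V\otimes B_{\dR}$ it equals $c_{\dR}\circ\rho$.
\end{proposition}

\begin{proof}
The relations $\vp(\ell)=p\ell$ and $N\vp=p\vp N$ give $\vp c=c\vp$. Since $N=-d/d\ell$ on $B_{\st}$, we also have $Nc=cN$.

For $g\in G_K$, write $g[\pi^\flat]=\lambda_g[\pi^\flat]$ with $\lambda_g=[g\pi^\flat/\pi^\flat]$. Then $g\ell=\ell+\log\lambda_g$. Apply \eqref{Taylor} to the maps $\iota,g\iota\colon S\to\Acrys$. As $\per$ is equivariant, we get $g\gamma(x)=\gamma(\exp(N\log\lambda_g)x)$ for $x\in D$. Therefore
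\[
g\,c(x)=\gamma\big(\exp(N\log\lambda_g)\exp(-(\ell+\log\lambda_g)N)\,x\big)=c(x).
\]

Finally, apply \eqref{Taylor} to the two maps $S\to A_K$ that factor through $\iota$ and through $\ev_\pi$. Here $\lambda=1+y$, and $\log\lambda$ maps to $-\ell$ in $B_{\dR}$. Now apply $\per_K$. The left side becomes $c_{\dR}(\rho(x))$ by Proposition~\ref{compat}, and the right side becomes $c(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, the $B_{\dR}$-linear extension of $c$ is the composite
\begin{equation}\label{final}
D\otimes_{K_0}B_{\dR}\xrightarrow{\ \rho\ }H^i_{\dR}(Y,E)\otimes_KB_{\dR}\xrightarrow{\ c_{\dR}\ }V\otimes B_{\dR}.
\end{equation}
Both maps are isomorphisms, by Theorem~\ref{HK}(2) and Theorem~\ref{dR}. Hence $c\colon D\to D_{\st}(V)$ is injective and $\dim_{K_0}D=\dim_{\Q_p}V$. Proposition~\ref{Fontaine} now shows that $c(D)=D_{\st}(V)$ and that
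\[
c\otimes1\colon D\otimes_{K_0}B_{\st}\longrightarrow V\otimes B_{\st}
\]
is an isomorphism. Let $C_{\st}$ be its inverse. It respects $G_K$, $\vp$ and $N$ by Proposition~\ref{key}.

The filtration on $D\otimes B_{\dR}$ is defined through $\rho$, and $c_{\dR}$ is a filtered isomorphism. So $C_{\st}$ respects the filtrations by \eqref{final}. The same formula shows that $C_{\st}$ is determined by $\rho$ and $c_{\dR}$. Both are functorial in $(\fY,\LL,\mE,\alpha)$, the first by the uniqueness of $s$. Thus $C_{\st}$ is natural, and it depends neither on $\pi^\flat$ nor on the cover chosen in (A).
\end{proof}

\begin{thebibliography}{DLMS}

\bibitem[ABSV]{ABSV} F.~Andreatta, M.~Bertolini, M.~A.~Seveso and R.~Venerucci, \emph{Syntomic formalism with coefficients}, arXiv:2512.02905.

\bibitem[AI]{AI} F.~Andreatta and A.~Iovita, \emph{Semistable sheaves and comparison isomorphisms in the semistable case}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012).

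\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013); numbering as in arXiv:1111.3316.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bri]{Bri} O.~Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. \textbf{112} (2008).

\bibitem[\v CK]{CK} K.~\v Cesnavi\v cius and T.~Koshikawa, \emph{The $A_{\mathrm{inf}}$-cohomology in the semistable case}, Compos. Math. \textbf{155} (2019).

\bibitem[CN]{CN} P.~Colmez and W.~Nizio\l, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. \textbf{208} (2017).

\bibitem[DDY]{DDY} H.~Diao, Z.~Duan and Z.~Yao, \emph{Logarithmic $A_{\mathrm{inf}}$-cohomology, Part II}, arXiv:2609.07737.

\bibitem[DLLZ]{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. \textbf{36} (2023).

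\bibitem[DLMS]{DLMS} H.~Du, T.~Liu, Y.~S.~Moon and K.~Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.

\bibitem[DMS]{DMS} H.~Du, Y.~S.~Moon and K.~Shimizu, work on the comparison of log prismatic and log crystalline cohomology, cited here as described in \cite[\S1]{DDY}.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002).

\bibitem[Fon]{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994).

\bibitem[GR]{GR} H.~Guo and E.~Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. \textbf{236} (2024).

\bibitem[GY]{GY} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[HK]{HK} O.~Hyodo and K.~Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque \textbf{223} (1994).

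\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989.

\bibitem[LZ]{LZ} R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017).

\bibitem[Schn]{Schn} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Sch]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013); corrigendum, \textbf{4} (2016).

\bibitem[TT]{TT} F.~Tan and J.~Tong, \emph{Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Tsu]{Tsu} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. \textbf{137} (1999).

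\bibitem[Yam]{Yam} K.~Yamada, \emph{Hyodo--Kato theory with syntomic coefficients}, arXiv:2005.05694.

\bibitem[Yao]{Yao} Z.~Yao, \emph{The crystalline comparison of $A_{\mathrm{inf}}$-cohomology: the case of good reduction}, arXiv:1908.06366.

\end{thebibliography}

\end{document}
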